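\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Mixed Tsirelson Spaces]{The Mixed Tsirelson Spaces That Are Isomorphic To Their Modified Versions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every null sequence $(\theta_n)$ in $(0,1)$ determines a mixed Tsirelson space $X=T[(\cS_n,\theta_n)_{n=1}^\infty]$ and a modified version $X_M$. Leung and Tang decided whether these spaces are isomorphic for a large class of parameters. We settle the problem for all parameters: $X$ and $X_M$ are isomorphic if and only if $\theta=\sup_n\theta_n^{1/n}$ is attained. In every other case $X$ contains $\ell^\infty(n)$'s uniformly, and does not embed into $X_M$ even coarsely. In the opposite direction, we show that $X_M$ embeds isomorphically into $X$ whenever $\inf_n\theta_n/\theta^n>0$.
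\end{abstract}
\maketitle

\section{Introduction}

Implicitly defined norms entered Banach space theory with Tsirelson's example \cite{T} of a space containing neither $c_0$ nor any $\ell^p$, and with the description of its dual by Figiel and Johnson \cite{FJ}. Such a norm is computed by splitting a vector into successive pieces. Johnson \cite{J} proposed to allow pieces that are merely disjoint, and Casazza and Odell \cite{CO} discovered that for Tsirelson's space this leads to an equivalent norm. For the mixed Tsirelson spaces of Argyros and Deliyanni \cite{AD}, which depend on a sequence of weights $(\theta_n)$, the modification can change the space completely \cite{ADKM}. Leung and Tang \cite{LT} took up the question of exactly when it does. They proved that the space is unchanged if $\theta=\sup_n\theta_n^{1/n}$ is attained. Their main theorem says that it is changed if the ratios $\theta_n/\theta^n$ stay away from both $0$ and $1$.

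Here we give the complete answer (Theorem \ref{main}). \emph{A mixed Tsirelson space $T[(\cS_n,\theta_n)_{n=1}^\infty]$ is isomorphic to its modified version if and only if $\sup_n\theta_n^{1/n}$ is attained. Otherwise it has no finite cotype, while the modified space has cotype $2$.} One might expect that in the second case the two spaces are even totally incomparable, as in \cite{ADKM}. This is false. \emph{If $\inf_n\theta_n/\theta^n>0$, in particular throughout the range of the theorem of Leung and Tang, the whole modified space embeds into the unmodified one} (Theorem \ref{reverse}).

Let us fix the definitions. For finite sets $E,F\subseteq\N$, write $E<F$ if every element of $E$ is less than every element of $F$. Sets $E_1<\dots<E_r$ are called \textbf{successive}. The Schreier families \cite{AA} are given by $\cS_0=\{E:|E|\le1\}$ and
\[
\cS_{n+1}=\Bigl\{\bigcup_{i=1}^rE_i:\ E_i\in\cS_n\setminus\{\emptyset\},\ E_1<\dots<E_r,\ r\le\min E_1\Bigr\}\cup\{\emptyset\}.
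\]
They are closed under taking subsets and under moving elements to the right. A family $(E_i)$ of pairwise disjoint nonempty finite sets is $\cS_n$\textbf{-allowable} if $\{\min E_i\}_i\in\cS_n$. It is $\cS_n$\textbf{-admissible} if in addition the sets are successive.

Let $(e_m)$ be the unit vector basis of the space $c_{00}$ of finitely supported real sequences, and let $Ex$ be the restriction of $x$ to $E$. Terms defined for sets are applied to vectors through their supports, zero vectors being ignored. Given a null sequence $(\theta_n)$ in $(0,1)$, let $\|\cdot\|$ be the least norm on $c_{00}$ such that
\begin{equation}\label{def}
\|x\|\ge\|x\|_\infty\quad\text{and}\quad\|x\|\ge\theta_n\sum_i\|E_ix\|
\end{equation}
for all $n\ge1$ and all $\cS_n$-admissible families $(E_i)$. Using allowable families instead gives a norm $\|\cdot\|_M$. The completions of $c_{00}$ in these norms are the \textbf{mixed Tsirelson space} $X=T[(\cS_n,\theta_n)_{n=1}^\infty]$ and the \textbf{modified mixed Tsirelson space} $X_M=T_M[(\cS_n,\theta_n)_{n=1}^\infty]$. Both are reflexive \cite{AD,ADKM}, and $(e_m)$ is a normalized $1$-unconditional basis of each.

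Our Banach space terminology is that of \cite{LinT}. An \textbf{embedding} is a linear isomorphism onto a subspace. A map $f$ between metric spaces is a \textbf{coarse embedding} if $\rho_1(d(x,y))\le d(f(x),f(y))\le\rho_2(d(x,y))$ for some nondecreasing control functions $\rho_1,\rho_2:[0,\infty)\to[0,\infty)$ tending to infinity.

\section{Brief Survey of Earlier Results}

The sequence $(\theta_n)$ is \textbf{regular} if it is nonincreasing and $\theta_{m+n}\ge\theta_m\theta_n$ for all $m,n$. It is well known that neither norm changes when $(\theta_n)$ is replaced by the regular null sequence
\[
\bar\theta_n=\max\{\theta_{n_1}\cdots\theta_{n_r}:n_1+\dots+n_r\ge n\};
\]
see \cite{AO,KMP}. With $\theta=\sup_n\theta_n^{1/n}$ we have $\theta_n\le\bar\theta_n\le\theta^n$. Moreover, $\bar\theta_n=\theta^n$ forces $\theta_{n_i}=\theta^{n_i}$ for each factor of a maximizing product. Thus the replacement affects neither the value of $\theta$ nor whether it is attained. \emph{From now on $(\theta_n)$ is assumed to be regular.} Put $\theta_0=1$ and $\varphi_n=\theta_n/\theta^n$. Then
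\[
0<\varphi_n\le1,\qquad\varphi_{m+n}\ge\varphi_m\varphi_n,\qquad\lim_n\varphi_n^{1/n}=1,
\]
the last by Fekete's lemma. Since $\theta_n\to0$, we have $\theta<1$ whenever $\limsup_n\varphi_n>0$.

The theorem of Casazza and Odell was extended to the spaces generated by a single family $\cS_n$ by Manoussakis \cite{M}, and to Schreier families of any countable order by Chu and Schlumprecht \cite{CS}. For infinitely many families, the known positive result is the following.

\begin{proposition}[Leung and Tang {\cite[\S3]{LT}}]\label{known}
If $\varphi_N=1$ for some $N\ge1$, then $\|\cdot\|$ and $\|\cdot\|_M$ are both equivalent on $c_{00}$ to the norm of Tsirelson's space $T[\cS_1,\theta]$.
\end{proposition}

On the negative side, Argyros, Deliyanni, Kutzarova and Manoussakis \cite[Theorem 1.6]{ADKM} proved that if $\theta=1$, then every block subspace of $X$ contains disjointly supported copies of $\ell^\infty(n)$ uniformly. They deduced that $X$ and $X_M$ are then totally incomparable, that is, they have no isomorphic infinite dimensional subspaces. Leung and Tang \cite[\S2]{LT} observed that $X$ also contains $\ell^\infty(n)$'s under their condition $(\dag)$, which asks for arbitrarily long, nearly constant stretches in $(\theta_n)$. Their main theorem \cite[\S5]{LT} states that $X$ and $X_M$ are not isomorphic if
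\begin{equation}\label{LTcond}
0<\inf_{n\ge1}\varphi_n\le\sup_{n\ge1}\varphi_n<1.
\end{equation}
It rests on a more general estimate, which also covers $\varphi_n=1/(n+1)$ and a specially constructed sequence $(\varphi_n)$ that increases slowly to $1$. Distortion and minimality properties of $X_M$ were studied afterwards in \cite{KMP}, but we know of no later progress on the isomorphism problem for $X$ and $X_M$.

\section{Marked Trees}

Both norms can be computed by means of trees. As in \cite[\S3]{LT}, we resolve each $\cS_n$-splitting into $n$ consecutive $\cS_1$-splittings. We also keep a record of where the original splittings end.

By a \textbf{tree} we mean a finite rooted tree whose nodes are nonempty finite subsets of $\N$, such that the leaves are singletons and every other node $E$ is the disjoint union of its children, of which there are at most $\min E$. An only child is regarded as a node different from its parent. The tree is \textbf{admissible} if the children of each node are successive. The \textbf{order} $o(E)$ of a node is its distance from the root. Nodes of the same order are disjoint, and in an admissible tree they are successive.

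A \textbf{marked tree} has the following additional structure. The root is marked. Each marked node $G$ that is not a leaf carries an integer $n(G)\ge1$ such that all leaves below $G$ are at distance at least $n(G)$ from $G$. The descendants of $G$ at distance $n(G)$ are marked, and are called its \textbf{marked successors}. No other nodes are marked. In particular, all leaves are marked. The \textbf{tag} of the root is $1$, and the tag of a marked successor $H$ of $G$ is $t(H)=\theta_{n(G)}t(G)$. By regularity, $t(H)\le\theta_{o(H)}$. For a marked tree $\T$ and $x\in c_{00}$, set
\[
\T x=\sum_{\{m\}\text{ a leaf}}t(\{m\})\,|x(m)|.
\]
To \textbf{restrict} $\T$ to a set, intersect all nodes with that set and discard the empty ones. If anything remains, it is a marked tree with the same orders and tags, and it is admissible if $\T$ is.

\begin{lemma}\label{trees}
The descendants of a node at distance $n$ form an $\cS_n$-allowable family. If $G$ is marked, then $\T(Gx)\le t(G)\|Gx\|_M$. Moreover, $\|x\|_M=\sup_\T\T x$. The same statements hold for admissible trees, admissible families and the norm $\|\cdot\|$.
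\end{lemma}

\begin{proof}
A union of at most $r$ pairwise disjoint $\cS_n$-subsets of $[r,\infty)$ belongs to $\cS_{n+1}$ \cite[Lemma 1.2]{ADKM}. This gives the first assertion by induction on $n$. The second follows from (\ref{def}) by induction from the leaves, and implies $\T x\le\|x\|_M$.

For the reverse inequality it suffices to see that the norm $\sup_\T\T x$ satisfies (\ref{def}). Let $(E_i)$ be $\cS_n$-allowable and let $\T_i$ be marked trees, restricted so that their roots $R_i$ lie in $E_i$. Then $\{\min R_i\}_i\in\cS_n$. Decompose this set according to the recursive definition of $\cS_n$ and take the corresponding unions of the $R_i$. This joins the $\T_i$ into a marked tree $\T$ in which the $R_i$ have order $n$ and $\T x=\theta_n\sum_i\T_ix$. The admissible case is the same.
\end{proof}

The next two lemmas are needed only for the embedding of $X_M$ into $X$. Call a marked tree \textbf{shallow} if every leaf $\{m\}$ has order at most $m$. By considering the leaf $\{\min G\}$, we see that in a shallow tree
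\begin{equation}\label{shallow}
o(G)+n(G)\le\min G
\end{equation}
for every marked node $G$ that is not a leaf.

\begin{lemma}\label{prune}
If $\theta<1$, then using only shallow trees decreases each of the suprema in Lemma \ref{trees} by at most $\|x\|_\infty/(1-\theta)$.
\end{lemma}

\begin{proof}
A leaf $\{m\}$ of order greater than $m$ has tag at most $\theta^m$. Restrict the tree to the union of the other leaves.
\end{proof}

For any node $E$, let $G$ be the last marked node on the path from the root to $E$, possibly $E$ itself, and put $\pi(E)=t(G)\theta^{-o(G)}$. Thus, if $0=p_0<\dots<p_r$ are the orders of the marked nodes on this path, then $\pi(E)=\prod_{i=1}^r\varphi_{p_i-p_{i-1}}$.

\begin{lemma}\label{node}
Suppose that $c=\inf_n\varphi_n>0$. For every node $E$ of a marked tree $\T$,
\[
\T(Ex)\le c^{-1}\theta^{o(E)}\pi(E)\|Ex\|_M.
\]
If $\T$ is admissible, the same holds with $\|Ex\|$ in place of $\|Ex\|_M$.
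\end{lemma}

\begin{proof}
For marked $E$ this follows from Lemma \ref{trees}. Otherwise let $G$ be as above, $n=n(G)$ and $i=o(E)-o(G)$. The marked successors $H$ of $G$ lying below $E$ form an $\cS_{n-i}$-allowable family. Hence
\[
\T(Ex)\le t(G)\theta_n\sum_H\|Hx\|_M\le t(G)\frac{\theta_n}{\theta_{n-i}}\|Ex\|_M\le c^{-1}t(G)\theta^i\|Ex\|_M.
\]
The admissible case is the same.
\end{proof}

\section{Main Construction}

We construct averages $u_1,\dots,u_D$ of complexities $1,\dots,D$ whose supports are interlaced. Interlaced averages were used to produce $\ell^\infty(n)$'s in \cite{ADKM} and, in Schlumprecht's space, by Kutzarova and Lin \cite{KL}. Related layered vectors appear in \cite{LT}, and the underlying trees of averages come from \cite{AD,AO}. The new point is that the norm on the span of the $u_d$ can be computed almost exactly, for any weights. The isomorphism problem then becomes a question about sequences of numbers.

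For a finite set $P=\{p_1<\dots<p_r\}\subseteq\N$, put $p_0=0$ and
\[
w_P(d)=\prod_{i=1}^j\theta_{p_i-p_{i-1}}\quad\text{if }p_{j-1}<d\le p_j,\qquad w_P(d)=0\quad\text{if }d>p_r.
\]
Define a $1$-unconditional norm on $c_{00}$ by
\[
\|v\|_Z=\sup_P\sum_dw_P(d)|v_d|.
\]
We also use the norms $|x|_n=\sup\sum_i\|E_ix\|$, $n\ge0$, where the supremum is over all $\cS_n$-admissible families. Clearly $|x|_0=\|x\|$ and $\theta_n|x|_n\le\|x\|\le|x|_n$. By the definition of $\cS_{n+1}$,
\begin{equation}\label{split}
\Bigl|\sum_{i=1}^rx_i\Bigr|_{n+1}\ge\sum_{i=1}^r|x_i|_n
\end{equation}
whenever $x_1,\dots,x_r$ are successive and supported in $[r,\infty)$.

\begin{theorem}\label{model}
Let $V\subseteq\N$ be infinite, $D\in\N$ and $\varepsilon>0$. There are disjointly supported vectors $u_1,\dots,u_D\in c_{00}$, the union of whose supports is an $\cS_D$-subset of $V$, with the following property. If $v$ is supported in $[1,D]$ and $x=\sum_dv_du_d$, then
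\begin{equation}\label{modeleq}
\|v\|_Z\le\|x\|\le(1+\varepsilon)\|v\|_Z
\end{equation}
and
\begin{equation}\label{shift}
|x|_j\ge\|(v_{j+d})_{d\ge1}\|_Z\qquad(j\ge0).
\end{equation}
\end{theorem}

\begin{proof}
Let $\delta=\varepsilon\theta_D/D$. We build a finite ordered rooted index tree of height $D$. Its elements will be called \emph{vertices}, and $|\alpha|$ denotes the level of the vertex $\alpha$. The vertices are treated in depth-first order, each one before its descendants. On reaching $\alpha$, choose $m_\alpha\in V$ larger than all numbers $m_\beta$ and $2b_\beta$ chosen earlier. If $|\alpha|<D$, choose an integer $b_\alpha\ge m_\alpha/\delta$ and give $\alpha$ exactly $b_\alpha$ children. Since the height is bounded, the process terminates.

Let $Q_\alpha$ be the smallest interval containing $m_\alpha$ and the numbers $m_\beta$ for all descendants $\beta$ of $\alpha$. Then $\min Q_\alpha=m_\alpha$. As $\beta$ runs through the children of $\alpha$, the $Q_\beta$ are successive subintervals of $Q_\alpha\setminus\{m_\alpha\}$ lying beyond $2b_\alpha$.

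Choose a random branch $\alpha_0,\dots,\alpha_D$ by starting at the root and moving each time to a uniformly chosen child. Let $\mu(\alpha)$ be the probability that the branch passes through $\alpha$, and define
\[
u_d=\sum_{|\alpha|=d}\mu(\alpha)e_{m_\alpha}\qquad(1\le d\le D).
\]
By unconditionality we may assume that $v\ge0$.

\emph{Lower estimates.} Let $x_\alpha$ be the restriction of $x$ to $Q_\alpha\setminus\{m_\alpha\}$. At the root, $x_\alpha=x$. For $|\alpha|<D$,
\[
x_\alpha=\sum_{\beta\text{ a child of }\alpha}\bigl(v_{|\beta|}\mu(\beta)e_{m_\beta}+x_\beta\bigr)
\]
is a sum of at most $2b_\alpha$ successive vectors supported beyond $2b_\alpha$. By downward induction, $\supp x_\alpha\in\cS_{D-|\alpha|}$, which gives the assertion about the supports. Put $\sigma(j,n)=\sum_{|\alpha|=j}|x_\alpha|_n$, so that $\sigma(j,n)=0$ for $j\ge D$. By (\ref{split}), $\sigma(j,n+1)\ge v_{j+1}+\sigma(j+1,n)$. Therefore
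\[
\sigma(j,0)\ge\theta_n\sigma(j,n)\ge\theta_n\bigl(v_{j+1}+\dots+v_{j+n}+\sigma(j+n,0)\bigr).
\]
Iterating with $n=p_1,p_2-p_1,\dots$ gives $\sigma(j,0)\ge\sum_dw_P(d)v_{j+d}$ for every $P$. Since $|x|_j=\sigma(0,j)\ge\sigma(j,0)$, we obtain (\ref{shift}). The case $j=0$ is the left half of (\ref{modeleq}).

\emph{Upper estimate.} Let $\T$ be an admissible marked tree. Put $f(m)=t(\{m\})$ if $\{m\}$ is a leaf, and $f(m)=0$ otherwise. Then
\begin{equation}\label{expect}
\T x=\mathbb{E}\sum_{d=1}^Dv_df(m_{\alpha_d}).
\end{equation}
Call a vertex $\alpha$ \emph{good} if no node $E$ with $o(E)<|\alpha|$ has $\min E\in Q_\alpha$. The root vertex is good. Suppose that $\alpha$ is good and $|\alpha|=d\ge1$. A node of order $d-1$ that meets $Q_\alpha$ has minimum less than $m_\alpha$. As nodes of the same order are successive,
\begin{equation}\label{unique}
\text{at most one node of order $d-1$ meets $Q_\alpha$.}
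\end{equation}
That node has at most $m_\alpha$ children, so at most $m_\alpha$ nodes of order $d$ meet $Q_\alpha$. The last statement is also true when $d=0$. If a child $\beta$ of $\alpha$ is not good, then $Q_\beta$ contains the minimum of one of these nodes. Hence at most $m_\alpha\le\delta b_\alpha$ children of $\alpha$ fail to be good. It follows that, with probability at least $1-D\delta$, all vertices of the random branch are good.

Fix a branch of good vertices. We claim that for some $P$,
\begin{equation}\label{path}
f(m_{\alpha_d})\le w_P(d)\qquad(1\le d\le D).
\end{equation}
We may assume that the left side is nonzero for some $d$. Let $d^*$ be the largest such $d$. Let $G_0,\dots,G_r$ be the marked nodes on the path from the root of $\T$ to the leaf $\{m_{\alpha_{d^*}}\}$, and put $p_i=o(G_i)$ and $P=\{p_1,\dots,p_r\}$. Since $\alpha_{d^*}$ is good, $p_r\ge d^*$.

Now let $1\le d\le d^*$ with $f(m_{\alpha_d})\ne0$, and choose $j$ with $p_{j-1}<d\le p_j$. The leaf $\{m_{\alpha_d}\}$ has order at least $d$, because $\alpha_d$ is good. Both $m_{\alpha_d}$ and $m_{\alpha_{d^*}}$ lie in $Q_{\alpha_d}$. By (\ref{unique}), the two leaves have the same ancestor of order $d-1$. Thus $G_{j-1}$ is a proper ancestor of the leaf $\{m_{\alpha_d}\}$, and
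\[
f(m_{\alpha_d})\le t(G_{j-1})\theta_{n(G_{j-1})}=t(G_j)=w_P(d).
\]
This proves (\ref{path}).

On the remaining branches we use $f\le1$. Taking $P=\{D\}$ shows that $\theta_D\sum_dv_d\le\|v\|_Z$. So (\ref{expect}) yields
\[
\T x\le\|v\|_Z+D\delta\sum_dv_d\le(1+\varepsilon)\|v\|_Z.\qedhere
\]
\end{proof}

We turn to the norm $\|\cdot\|_Z$.

\begin{proposition}\label{scalar}
Suppose that $\varphi_n<1$ for all $n\ge1$. There is a constant $C_0$ such that for every $L$ there are disjointly supported $v^1,\dots,v^L\in c_{00}$ with $\|v^i\|_Z\ge1$ for all $i$ and $\|\sum_iv^i\|_Z\le C_0$.
\end{proposition}

\begin{proof}
\emph{Case 1: $s=\sup_{n\ge1}\varphi_n<1$.} For every $J\in\N$ there is $d>J$ such that
\begin{equation}\label{record}
\varphi_{d-p}\le2\varphi_d\qquad(0\le p\le J).
\end{equation}
Indeed, $2^{n/J}\varphi_n\to\infty$, and we may take any $d>J$ at which this sequence exceeds all its earlier terms. Choose $J_1<d_1<J_2<d_2<\cdots$ so that each pair $(J_i,d_i)$ satisfies (\ref{record}) and $\theta_{J_{i+1}}\le2^{-i}\theta_{d_i}$. Let $v^i=e_{d_i}/\theta_{d_i}$. Taking $P=\{d_i\}$ shows that $\|v^i\|_Z\ge1$.

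Fix any $P$. If $P$ misses $[d_i,J_{i+1}]$, then regularity gives $w_P(d_i)\le\theta_{J_{i+1}}\le2^{-i}\theta_{d_i}$. Let $i_1<i_2<\cdots$ be the other indices. If $i=i_h$, then $P$ has at least $h-1$ elements in $[1,J_i]$. Let $p$ be the largest element of $(P\cup\{0\})\cap[0,J_i]$. The factors of $w_P(d_i)$ up to $p$ have product at most $s^{h-1}\theta^p$, and the remaining ones have product at most $\theta_{d_i-p}$. Hence
\[
w_P(d_i)\le s^{h-1}\theta^{d_i}\varphi_{d_i-p}\le2s^{h-1}\theta_{d_i}.
\]
Consequently $\|\sum_{i\le L}v^i\|_Z\le1+2/(1-s)$ for all $L$.

\emph{Case 2: $\sup_{n\ge1}\varphi_n=1$.} The supremum is not attained, so $\limsup_n\varphi_n=1$ and $\theta<1$. Choose $1\le n_1<\dots<n_L$ with $\varphi_{n_i}\ge1/2$. Put $B=n_L$ and $s=\max_{1\le n\le B}\varphi_n<1$. Choose an integer $K\ge1/(1-s)$, and then $a>B$ with $\varphi_a^K\ge1/2$. The vectors
\[
v^i=\frac4K\sum_{k=1}^K\theta^{-(ka+n_i)}e_{ka+n_i}\qquad(1\le i\le L)
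\]
are disjointly supported in $W=\bigcup_{k=1}^K(ka,ka+B]$. Taking $P=\{n_i+ka:0\le k\le K\}$ gives $\|v^i\|_Z\ge4\varphi_{n_i}\varphi_a^K\ge1$.

For arbitrary $P=\{p_1<\dots<p_r\}$ and $1\le j\le r$,
\begin{equation}\label{geom}
\sum_{p_{j-1}<d\le p_j}\theta^{-d}w_P(d)\le\frac1{1-\theta}\prod_{i=1}^j\varphi_{p_i-p_{i-1}}.
\end{equation}
Call the interval $(p_{j-1},p_j]$ \emph{short} if its length is at most $B$, and \emph{long} otherwise. For the $h$-th short interval, the product in (\ref{geom}) is at most $s^h$. Each of the $K$ intervals making up $W$ meets at most two long intervals. Therefore
\[
\Bigl\|\sum_iv^i\Bigr\|_Z\le\frac4K\sup_P\sum_{d\in W}\theta^{-d}w_P(d)\le\frac4{K(1-\theta)}\Bigl(\frac s{1-s}+2K\Bigr)\le\frac{12}{1-\theta}.\qedhere
\]
\end{proof}

Applying Theorem \ref{model} with $\varepsilon=1$ gives the following.

\begin{corollary}\label{linfty}
Suppose that $\varphi_n<1$ for all $n\ge1$. For every infinite $V\subseteq\N$ and every $L$, there are vectors $z_1,\dots,z_L\in c_{00}$ with disjoint supports in $V$ such that for all scalars $a_i$,
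\[
\max_i|a_i|\le\Bigl\|\sum_{i=1}^La_iz_i\Bigr\|\le2C_0\max_i|a_i|.
\]
\end{corollary}

\section{Embedding the Modified Space}\label{secemb}

Throughout this section we assume that $c=\inf_n\varphi_n>0$ and that $\varphi_n<1$ for all $n\ge1$. In particular, $\theta<1$. We cut $X_M$ into finite dimensional blocks and place each block in a copy of some $\ell^\infty(L)$ in $X$. These copies are chosen so that their elements gain a factor of about $\theta^{-j}$ from an $\cS_j$-splitting. This allows an admissible tree to treat, in a single step, blocks that an allowable tree reaches at many different orders.

\begin{lemma}\label{copies}
There is a constant $C_1$ with the following property. For every finite dimensional normed space $F$ and all $J,q\in\N$, there is a linear map $U:F\to\operatorname{span}\{e_m:m\ge q\}$ such that
\[
\|Ux\|\le C_1\|x\|_F\quad\text{and}\quad\theta^j|Ux|_j\ge\|x\|_F\qquad(x\in F,\ 0\le j\le J).
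\]
\end{lemma}

\begin{proof}
Suppose that $v$ is supported in $(J,\infty)$. By regularity, deleting from $P$ its elements in $[1,J]$ does not decrease $w_P(d)$ for $d>J$. So $\|v\|_Z$ may be computed with sets $P$ for which $p_1>J$. For such $P$, and for $j\le J<d$,
\[
w_{P-j}(d-j)=\frac{\theta_{p_1-j}}{\theta_{p_1}}w_P(d)\ge c\theta^{-j}w_P(d).
\]
Thus $\|(v_{j+d})_{d\ge1}\|_Z\ge c\theta^{-j}\|v\|_Z$ for $0\le j\le J$.

Choose $g_1,\dots,g_L\in F^*$ of norm at most $2$ with $\|x\|_F\le\max_i|g_i(x)|$ for all $x\in F$. Applying Proposition \ref{scalar} with $L+J$ in place of $L$, we can retain $L$ vectors $v^i$ supported in $(J,\infty)$. By Theorem \ref{model} and the preceding paragraph, there are disjointly supported $z_1,\dots,z_L\in\operatorname{span}\{e_m:m\ge q\}$ with $\|\sum_iz_i\|\le2C_0$ and $\theta^j|z_i|_j\ge c$ for $0\le j\le J$. Take $Ux=c^{-1}\sum_ig_i(x)z_i$ and $C_1=4C_0/c$.
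\end{proof}

We choose integers $q_k$, $N_k$ and maps $U_k$ recursively, writing $I_k=[q_k,q_{k+1})$ for $k\ge1$. Start with $q_0=N_0=0$, $q_1=1$ and $q_2=4$. Let $k\ge1$, and suppose that $q_{k+1}$ and $N_{k-1}$ are known. Since $\limsup_n\varphi_n>0$, there is $N_k>\max\{q_{k+1},N_{k-1}\}$ such that
\begin{equation}\label{Nk}
\varphi_n\le(1+2^{-k})\varphi_{N_k}\quad\text{for all }n\ge N_k-q_{k+1}.
\end{equation}
Let $U_k$ be given by Lemma \ref{copies} for the subspace $F=\operatorname{span}\{e_m:m\in I_k\}$ of $X_M$, with $J=N_k$ and $q=q_{k+1}$. Then choose $q_{k+2}\ge4q_{k+1}^2$ so large that the range of $U_k$ is supported in $I_{k+1}$.

For the rest of the section, fix $x\in c_{00}$ and write
\[
x_k=I_kx,\qquad a_k=\|x_k\|_M,\qquad y_k=U_kx_k,\qquad y=\sum_ky_k.
\]
The map $x\mapsto y$ is linear, $y_k$ is supported in $I_{k+1}$, and
\begin{equation}\label{yk}
\|y_k\|\le C_1a_k,\qquad\theta^j|y_k|_j\ge a_k\quad(0\le j\le N_k).
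\end{equation}

The upper estimate uses a familiar device \cite{AD,ADKM}: each node is assigned the blocks that it covers.

\begin{proposition}\label{upper}
There is a constant $C$, independent of $x$, such that $\|y\|\le C\|x\|_M$.
\end{proposition}

\begin{proof}
Since $\|y\|_\infty\le C_1\|x\|_M$, it suffices by Lemma \ref{prune} to estimate $\T y$ for a shallow admissible marked tree $\T$. Let $R$ be its root. For a node $E$, put
\[
\widehat E=\{k\ge1:\emptyset\ne R\cap I_{k+1}\subseteq E\text{ and }\min E<q_{k-1}\}.
\]
This set is empty if $E$ is a leaf. As $F$ runs through the children of $E$, the $\widehat F$ are successive subsets of $\widehat E$. Let $E^\circ$ be the part of $\widehat E$ that they do not cover. The sets $E^\circ$ partition $\widehat R$.

Let $k\in E^\circ$, and let $F$ be the last child of $E$ that meets $I_{k+1}$. If another child meets $I_{k+1}$, then $\min F\in I_{k+1}$. If not, then $R\cap I_{k+1}\subseteq F$, and $k\notin\widehat F$ forces $\min F\ge q_{k-1}$. In both cases $q_{k-1}\le\min F<q_{k+2}$. Each child therefore accounts for at most three values of $k$, and $|E^\circ|\le3\min E$. Similarly, at most three indices $k\notin\widehat R$ satisfy $R\cap I_{k+1}\ne\emptyset$. For $k\in E^\circ$ we have $\T y_k=\T(Ey_k)$. So Lemma \ref{node} gives
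\begin{equation}\label{Sigma}
\T y\le3C_1\|x\|_M+c^{-1}C_1\Sigma,\qquad\text{where }\Sigma=\sum_E\theta^{o(E)}\pi(E)\sum_{k\in E^\circ}a_k.
\end{equation}

To bound $\Sigma$, we use the following observation.
\begin{itemize}
\item[$(*)$] Let $G$ be a node and $i\ge0$. To each descendant $E$ of $G$ at distance $i$, attach at most $4\min E$ disjoint nonempty subsets of $\bigcup_{k\in\widehat E}I_k$. Then all the attached sets together form an $\cS_{i+1}$-allowable family.
\end{itemize}
For $i=0$, this holds because $q_k\ge4q_{k-1}>4\min E$ whenever $k\in\widehat E$. For $i\ge1$, apply the inductive hypothesis to each child of $G$. The minima of the attached sets then form at most $\min G$ successive $\cS_i$-sets, all lying beyond $\min G$. This proves $(*)$.

Let $G$ be a marked node that is not a leaf. For $0\le i<n(G)$, let $K(G,i)$ be the union of the sets $E^\circ$ over the descendants $E$ of $G$ at distance $i$. Put
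\[
x'(G)=\sum_{i<n(G)}\ \sum_{k\in K(G,i)}x_k,\qquad x''(G)=\sum_{k\in\widehat G}x_k-x'(G).
\]
For a leaf $G$, put $x'(G)=x''(G)=0$. By $(*)$, the family $(x_k)_{k\in K(G,i)}$ is $\cS_{i+1}$-allowable. By (\ref{shallow}), $n(G)\le\min G$, so the $n(G)$ inner sums defining $x'(G)$ form an $\cS_1$-allowable family. Hence
\begin{equation}\label{prime}
\|x'(G)\|_M\ge\theta_1\sum_{i<n(G)}\theta_{i+1}\sum_{k\in K(G,i)}a_k\ge c\theta\theta_1\sum_{i<n(G)}\theta^i\sum_{k\in K(G,i)}a_k.
\end{equation}
Next, $x''(G)=\sum_H(x'(H)+x''(H))$, where $H$ runs through the marked successors of $G$. Attach $x'(H)$ and $x''(H)$ to the parent of $H$, and apply $(*)$ with $i=n(G)-1$. We obtain
\[
\|x''(G)\|_M\ge\theta_{n(G)}\sum_H\bigl(\|x'(H)\|_M+\|x''(H)\|_M\bigr).
\]
Iterate this inequality from the root and use (\ref{prime}). Since $\theta^{o(E)}\pi(E)=t(G)\theta^i$ when $E$ lies at distance $i<n(G)$ below $G$, the result is
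\[
2\|x\|_M\ge\|x'(R)\|_M+\|x''(R)\|_M\ge\sum_{G\text{ marked}}t(G)\|x'(G)\|_M\ge c\theta\theta_1\Sigma.
\]
Together with (\ref{Sigma}), this completes the proof.
\end{proof}

\begin{proposition}\label{lower}
There is a constant $C$, independent of $x$, such that $\|x\|_M\le C\|y\|$.
\end{proposition}

\begin{proof}
By (\ref{yk}), $\|x\|_\infty\le\max_ka_k\le\|y\|$. So it suffices to estimate $\T x$ for a shallow marked tree $\T$, not necessarily admissible. Let $R$ be its root, $A=\{k:R\cap I_k\ne\emptyset\}$ and $k_0=\min A$. Say that a node $E$ \emph{starts in} $I_k$ if $\min E\in I_k$. For $k\in A$, put
\[
d_k=\min\{o(E):E\text{ starts in }I_k\},\qquad\pi_k=\max\{\pi(E):E\text{ starts in }I_k\}.
\]
Fewer than $q$ nodes of any given order have minimum less than $q$, and each of them has fewer than $q$ children. Thus:
\begin{itemize}
\item[$(**)$] At most $q^2$ nodes of any given order have a parent whose minimum is less than $q$.
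\end{itemize}

\emph{Step 1: an upper bound for $\T x$.} Let $l\in A\setminus\{k_0\}$. The set $R\cap I_l$ is covered by the nodes that start in $I_l$ and whose parents have minimum less than $q_l$. These nodes have order at least $d_l$. By $(**)$, there are at most $q_l^2$ of them of each order, so those of a given order form an $\cS_2$-allowable family. Lemma \ref{node} gives $\T x_l\le\sum_{d\ge d_l}c^{-1}\theta^d\pi_l\theta_2^{-1}a_l$. Therefore
\begin{equation}\label{step1}
\T x\le\|y\|+\frac1{c\theta_2(1-\theta)}\sum_{l\in A\setminus\{k_0\}}\theta^{d_l}\pi_la_l.
\end{equation}

\emph{Step 2: a recursive lower bound in $X$.} For $k\in A$ and $j\ge0$, let
\[
A(k,j)=\{l\in A:l>k\text{ and }d_i>j\text{ for all }i\in A\cap(k,l]\}
\]
and $Y(k,j)=\sum_{l\in A(k,j)}y_l$. Cutting $A(k,j)$ at those of its elements $l$ for which $d_l=j+1$, we get
\begin{equation}\label{cut}
Y(k,j)=Y(k,j+1)+\sum_{\substack{l\in A(k,j)\\d_l=j+1}}\bigl(y_l+Y(l,j+1)\bigr).
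\end{equation}
For each $l$ in this sum, take a node of order $j+1$ that starts in $I_l$. Its parent starts in some $I_i$ with $i\le l$ and $d_i\le j$, and hence $i\le k$. By $(**)$, there are at most $q_{k+1}^2$ such $l$. So the right side of (\ref{cut}) consists of at most $2q_{k+1}^2+1\le q_{k+2}$ successive vectors, all supported in $[q_{k+2},\infty)$. Using (\ref{split}) and induction on $n\ge0$, simultaneously for all $k$ and $j$, we find that
\[
|Y(k,j)|_n\ge\|Y(k,j+n)\|+\sum_{\substack{l\in A(k,j)\\d_l\le j+n}}\bigl(|y_l|_{j+n-d_l}+\|Y(l,j+n)\|\bigr).
\]
Take $n=N_k$. In each term we have $0\le j+n-d_l\le N_k\le N_l$, so (\ref{yk}) applies. Write $\Phi(k,j)=\theta^j\|Y(k,j)\|$. Multiplying by $\theta^j\theta_{N_k}$ and dropping the first term on the right gives
\begin{equation}\label{rec}
\Phi(k,j)\ge\varphi_{N_k}\sum_{\substack{l\in A(k,j)\\d_l\le j+N_k}}\bigl(\theta^{d_l}a_l+\Phi(l,j+N_k)\bigr).
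\end{equation}

\emph{Step 3: comparison of the coefficients.} Fix $l\in A\setminus\{k_0\}$. Starting from $k_0$ and $j_0=0$, define, as long as $k_h<l$,
\[
j_{h+1}=j_h+N_{k_h},\qquad k_{h+1}=\max\{k\in A:k\le l,\ d_k\le j_{h+1}\}.
\]
Note that also $k_0=\max\{k\in A:k\le l,\ d_k\le j_0\}$. Choose a node $E$ that starts in $I_l$ and has $\pi(E)=\pi_l$. Consider the path from the root through $E$ to the leaf $\{\min E\}$.

Suppose that $k_h<l$. Then $o(E)\ge d_l>j_h$. Let $G$ be the last marked node on the path with $o(G)\le j_h$, and let $p_h$ be the order of the next marked node. The node $G$ starts in some $I_k$ with $k\le l$ and $d_k\le j_h$, so $k\le k_h$. By (\ref{shallow}),
\begin{equation}\label{interlace}
j_h<p_h\le\min G<q_{k_h+1}<N_{k_h}\le j_{h+1}.
\end{equation}
If also $k_{h+1}<l$, then (\ref{interlace}) for $h$ and $h+1$ gives
\[
q_{k_{h+1}+1}>q_{k_h+1}\quad\text{and}\quad p_{h+1}-p_h\ge N_{k_h}-q_{k_h+1}.
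\]
Thus $k_0<k_1<\dots<k_r=l$ for some $r\ge1$.

If $r\ge3$, then $p_{r-2}<j_{r-1}<o(E)$. So the marked nodes of orders $p_0,\dots,p_{r-2}$ on the path are ancestors of $E$. Group the factors of $\pi(E)$ between these nodes and discard the other factors. By the inequality $\varphi_m\varphi_n\le\varphi_{m+n}$ and (\ref{Nk}),
\begin{equation}\label{compare}
\pi_l\le\prod_{h=0}^{r-3}\varphi_{p_{h+1}-p_h}\le3\prod_{h=0}^{r-3}\varphi_{N_{k_h}}\le3c^{-2}\prod_{h=0}^{r-1}\varphi_{N_{k_h}}.
\end{equation}
Here we used that the $k_h$ are distinct and that $\prod_{k\ge1}(1+2^{-k})<3$. With empty products read as $1$, (\ref{compare}) also holds for $r\le2$.

Finally, expand $\Phi(k_0,0)$ by repeated use of (\ref{rec}). The expansion terminates, since the first argument increases within the finite set $A$, and all its terms are nonnegative. For each $l\in A\setminus\{k_0\}$, the sequence constructed above satisfies $k_{h+1}\in A(k_h,j_h)$ and $d_{k_{h+1}}\le j_h+N_{k_h}$. So the expansion contains the term $\theta^{d_l}a_l\prod_{h<r}\varphi_{N_{k_h}}$. By (\ref{compare}),
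\[
\|y\|\ge\Phi(k_0,0)\ge\frac{c^2}3\sum_{l\in A\setminus\{k_0\}}\theta^{d_l}\pi_la_l.
\]
Combining this with (\ref{step1}) proves the proposition.
\end{proof}

\section{Main Results}

We first record a standard property of the modified space.

\begin{lemma}\label{cotype}
The space $X_M$ has cotype $2$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_L$ be disjointly supported, with nonincreasing norms in $X_M$. Given $n\le L$, put $r=\lceil n/2\rceil$. At most $r-1$ of the supports meet $[1,r-1]$, so at least $r$ of $x_1,\dots,x_n$ are supported in $[r,\infty)$. Hence $\|\sum_ix_i\|_M\ge\theta_1n\|x_n\|_M/2$. It follows that $X_M$ satisfies a lower $3/2$-estimate. A Banach lattice with this property is $2$-concave and has cotype $2$ \cite[Vol.~II, Theorem 1.f.7 and Proposition 1.f.3]{LinT}.
\end{proof}

\begin{theorem}\label{main}
Let $(\theta_n)$ be any null sequence in $(0,1)$. The following are equivalent.
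\begin{enumerate}
\item[(a)] The supremum $\sup_n\theta_n^{1/n}$ is attained.
\item[(b)] The norms $\|\cdot\|$ and $\|\cdot\|_M$ are equivalent on $c_{00}$.
\item[(c)] $X$ is isomorphic to $X_M$.
\item[(d)] $X$ is isomorphic to a subspace of $X_M$.
\item[(e)] $X$ has finite cotype.
\item[(f)] $X$ is isomorphic to a quotient of $X_M$.
\item[(g)] $X$ embeds coarsely into $X_M$.
\end{enumerate}
If these conditions fail, then the span in $X$ of every subsequence of $(e_m)$ contains disjointly supported copies of $\ell^\infty(L)$, uniformly in $L$.
\end{theorem}

\begin{proof}
As explained in \S2, we may assume that $(\theta_n)$ is regular. Proposition \ref{known} gives (a)$\Rightarrow$(b). The implications (b)$\Rightarrow$(c)$\Rightarrow$(d), (c)$\Rightarrow$(f) and (c)$\Rightarrow$(g) are clear, and (d)$\Rightarrow$(e) follows from Lemma \ref{cotype}.

Suppose that (a) fails. Corollary \ref{linfty} gives the last assertion of the theorem, so (e) fails. It remains to show that (f) and (g) fail.

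If (f) holds, then $X^*$ embeds into $X_M^*$. By reflexivity and the Bessaga--Pe\l czy\'nski selection principle, some subsequence $(e_m^*)_{m\in V}$ of the dual basis in $X^*$ is equivalent to a block basis in $X_M^*$. Any $L$ disjointly supported functionals in $X_M^*$ with finite supports in $[L,\infty)$ satisfy $\|\sum_if_i\|\le\theta_1^{-1}\max_i\|f_i\|$. Hence there is a constant $K$ such that, for every $L$, any $L$ norm one functionals in $X^*$ with disjoint finite supports sufficiently far out in $V$ have a sum of norm at most $K$. Take $z_1,\dots,z_L$ as in Corollary \ref{linfty}, far out in $V$, and let $f_i$ be a norming functional for $z_i$ supported in $\supp z_i$. Then
\[
L\le\Bigl(\sum_if_i\Bigr)\Bigl(\sum_iz_i\Bigr)\le2C_0K,
\]
which is false for large $L$.

For (g) we use two known theorems. By Odell and Schlumprecht \cite[\S2]{OS}, the unit ball of a space with an unconditional basis and finite cotype is uniformly homeomorphic to the unit ball of a Hilbert space. By Ozawa \cite[Appendix]{Oz}, if the unit ball of a Banach space embeds uniformly into a Hilbert space, then the graphs of an expander sequence do not embed coarsely into that space with common control functions. Both theorems apply to $X_M$, by Lemma \ref{cotype}. On the other hand, every finite metric space is isometric to a subset of some $\ell^\infty(L)$, and so embeds into $X$ with control functions $t$ and $2C_0t$. Hence (g) fails.
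\end{proof}

The roles of $X$ and $X_M$ in (d) cannot be exchanged.

\begin{theorem}\label{reverse}
If $\inf_n\theta_n/\theta^n>0$, then $X_M$ is isomorphic to a subspace of $X$.
\end{theorem}

\begin{proof}
The hypothesis is preserved on passing to $(\bar\theta_n)$, so we may assume regularity. If $\varphi_N=1$ for some $N\ge1$, apply Proposition \ref{known}. Otherwise, Propositions \ref{upper} and \ref{lower} show that the map $x\mapsto y$ of \S\ref{secemb} extends to an embedding.
\end{proof}

Some hypothesis is needed in Theorem \ref{reverse}, since the spaces are totally incomparable when $\theta=1$ \cite{ADKM}. We do not determine here which sequences with $\inf_n\varphi_n=0$ admit such an embedding.

We end with two examples. The first shows that the isomorphism in Proposition \ref{known} is destroyed by arbitrarily small perturbations of the weights. The second gives the exact rate at which the two norms diverge in the case treated by Leung and Tang.

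\begin{example}
Let $\theta_n=2^{-n}(1-\varepsilon_n)$, where $0<\varepsilon_n\le1/2$. However fast $(\varepsilon_n)$ tends to $0$, the space $X$ has no finite cotype, contains a copy of $X_M$, and does not embed into $X_M$. If a single $\varepsilon_n$ is replaced by $0$, then both spaces become $T[\cS_1,1/2]$, up to equivalence of norms.
\end{example}

\begin{proof}
Here $\theta=1/2$, and the supremum is attained exactly when some $\varepsilon_n$ vanishes. Apply Theorems \ref{main} and \ref{reverse} and Proposition \ref{known}.
\end{proof}

\begin{example}
Suppose that (\ref{LTcond}) holds, say $0<c\le\varphi_n\le s<1$ for all $n\ge1$. Then for every $D\in\N$,
\[
\frac{c\theta_1(1-s)(1-\theta)}s\,D\le\sup\Bigl\{\frac{\|x\|_M}{\|x\|}:x\ne0,\ \supp x\in\cS_D\Bigr\}\le D.
\]
\end{example}

\begin{proof}
Take $u_1,\dots,u_D$ from Theorem \ref{model} with $\min V\ge D$, and let $x=\sum_du_d/\theta_d$. Each summand has norm at least $1$ in $X$, and hence in $X_M$. So $\|x\|_M\ge\theta_1D$. The inequality (\ref{geom}) holds whenever $\theta<1$, and the product in it is now at most $s^j$. Thus
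\[
\|x\|\le\frac{(1+\varepsilon)s}{c(1-s)(1-\theta)}.
\]
Letting $\varepsilon\to0$ gives the lower bound.

Now let $\supp x\in\cS_D$, and let $\T$ be a marked tree with more than one node. For $1\le d<D$, the leaves of order $d$ form an $\cS_d$-set and have tags at most $\theta_d$. They contribute at most $\|x\|$ to $\T x$. The remaining leaves contribute at most $\theta_D\|x\|_{\ell^1}\le\|x\|$. Hence $\T x\le D\|x\|$. This is also true for a tree with one node, so Lemma \ref{trees} gives the upper bound.
\end{proof}

\end{document}
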